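# Uniform play is optimal: the approximation threshold for Nash equilibria in graphical games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a game with $m$ actions per player and payoffs in $[0,1]$, uniform play is a $(1-1/m)$-Nash equilibrium. We show that for every $m\ge2$ and every constant $0<\varepsilon<1-1/m$, finding an $\varepsilon$-Nash equilibrium of a bounded-degree graphical game is PPAD-complete. The same holds if only the average regret must be at most $\varepsilon$. This determines the threshold asked for by Deligkas, Fearnley, Hollender and Melissourgos, who settled $m=2$ and conjectured that the threshold is always $1/2$. The proof is a gap amplification that starts from the PCP theorem for PPAD. As a separate result, we give a polynomial-time algorithm for $0.0981$-Nash equilibria of two-action polymatrix games, improving the previous guarantee of $0.191$.

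## 1. Introduction

In a *graphical game*, each player's payoff depends on her own action and on those of her in-neighbours in a directed graph. It is given by an explicit table with entries in $[0,1]$. The *degree* of the game is the largest total degree in the graph. The game is *win-lose* if all payoffs are $0$ or $1$.

The *regret* of player $i$ in a mixed profile $x$ is
$$\operatorname{reg}_i(x)=\max_k u_i(k,x_{-i})-u_i(x).$$
The profile is an *$\varepsilon$-Nash equilibrium* ($\varepsilon$-NE) if every regret is at most $\varepsilon$. A player who mixes uniformly over $m$ actions has regret at most $1-1/m$.

### 1.1 Previous results

Rubinstein [Rub18] proved that finding an $\varepsilon$-NE of a bounded-degree graphical game is PPAD-hard for some small constant $\varepsilon$. Deligkas, Fearnley, Hollender and Melissourgos [DFHM24] raised this to every $\varepsilon<1/2$, which is tight for two actions. Their first open question is:

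> What is the intractability threshold for $\varepsilon$-NE in graphical games with more than two actions?

They conjectured that the answer is $1/2$.

Deng, Li, Wang and Zhang [DLWZ26] recently showed that this conjecture fails under the exponential-time hypothesis for PPAD. For every $\varepsilon<1$, they prove a quasipolynomial lower bound for games with a constant number of players and growing action sets. Such games have quasipolynomial-time algorithms [LMM03], so they are not PPAD-hard unless all of PPAD can be solved in quasipolynomial time. Their result also does not apply to a fixed number of actions.

Thus, to our knowledge, PPAD-hardness was not known for any $\varepsilon\ge1/2$. For each fixed $m\ge3$, the whole range $1/2\le\varepsilon<1-1/m$ was open. For average regret, PPAD-hardness was known only for an unspecified small constant, through the PCP-for-PPAD conjecture of Babichenko, Papadimitriou and Rubinstein [BPR16], proved in [OAI26].

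### 1.2 New results

**Theorem 1.** *Let $m\ge2$, and let $\varepsilon$ be a rational with $0<\varepsilon<1-1/m$. There is a constant $\Delta=\Delta(m,\varepsilon)$ such that both of the following problems are PPAD-complete for win-lose graphical games with $m$ actions per player and degree at most $\Delta$:*

*(a) finding an $\varepsilon$-NE;*

*(b) finding a mixed profile whose average regret over the players is at most $\varepsilon$.*

So the threshold is exactly $1-1/m$ for every $m$, and it is $1$ when the number of actions is unrestricted. Part (b) is new even for $m=2$.

**Corollary 2.**

*(a) For all constants $\varepsilon<1$ and $\beta>0$ there are $m$ and $\Delta$ such that, in $m$-action graphical games of degree at most $\Delta$, it is PPAD-hard to find a profile in which even a $\beta$ fraction of the players have regret at most $\varepsilon$.*

*(b) For every $m\ge2$ and rational $\eta\in(0,1)$, End-of-Line reduces to bounded-degree win-lose $m$-action games with the following two properties. Some pure profile gives payoff $1$ to at least a $1-2\eta$ fraction of the players. Any pure profile that gives payoff $1$ to at least a $1/m+\eta$ fraction yields an End-of-Line solution.*

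These hardness statements use the PCP theorem for PPAD (Theorem 4 below) as a black box. Its proof is in a 2026 preprint. Our reduction from it is unconditional and is proved in full here.

The second open question of [DFHM24] concerns *polymatrix games*, in which a player's payoff is a sum of two-player payoffs and the sum lies in $[0,1]$. With two actions, finding an $\varepsilon$-NE is PPAD-hard for $\varepsilon<2\sqrt{73}-17\approx0.088$ [DFHM24, Theorem 4.4]. The best previously stated polynomial-time guarantee we know of is $0.191$ [KM26, Theorem F.16]. We narrow this gap but do not close it.

**Theorem 3.** *For every fixed rational $\varepsilon>(3\sqrt3-5)/2=0.09807\ldots$, an $\varepsilon$-NE of a two-action polymatrix game can be computed in polynomial time.*

### 1.3 Method and credit

When $\varepsilon\ge1/2$, a player may put half her probability on any action she likes. Her strategy then gives only a short list of candidates for her best response. A gadget that reads her does not know which candidate is correct.

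We handle this with a sequence of circuit copies, which resemble the *calibration copies* that Čertík [Čer26, §4] uses for financial networks. He builds many copies of the whole circuit, each calibrated to one value of a quantity that the network cannot control, and the decoder chooses the copy that matches. Here the uncontrolled quantity is the list of false candidates.

Copy $c$ is calibrated to the candidates that survive copies $1,\dots,c-1$. A copy that fails to solve the instance removes a constant amount of candidate mass, and correct candidates are never removed. By pigeonhole, some copy removes almost nothing, and that copy is a solution.

Round-by-round filtering of a distribution on sequences appears in [DLWZ26], where one global filter acts on an unbounded action set. Theorem 1 needs two further ingredients.

- The filter is local. Masses are kept in constant-size blocks and pooled along an expander.
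- The candidates are recovered from players who have only $m$ actions and an arbitrarily small advantage over uniform play.

For the second we use Parseval-type list decoding, in the spirit of [GL89, Hås01], and shifted rounding grids, in the spirit of the averaging arguments of [DGP09, CDT09]. Replicating players to obtain concentration is standard [CCT17, DFHM24].

Theorem 3 adapts the *box algorithm* of [Čer26, §6]. The new step is a rule that restarts that algorithm after it stalls.

Throughout, $\mathbb E$ denotes a uniform average and $t_+=\max(t,0)$.

## 2. The starting problem

A *Pure-Circuit* instance has nodes $[n]$ and gates of two types. Each node is the output of exactly one gate. An assignment of values in $\{0,1,\bot\}$ satisfies the gates as follows.

- $\mathrm{NAND}(u,v;w)$: if both inputs are $1$, the output is $0$. If some input is $0$, the output is $1$.
- $\mathrm{PURIFY}(u;v,w)$: at least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

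**Theorem 4 (PCP for PPAD).** *There is a constant $\delta_0>0$ such that it is PPAD-hard to satisfy a $1-\delta_0$ fraction of the gates of a Pure-Circuit instance in which every node is the input of exactly one gate.*

The generalized-circuit form of this statement is the main theorem of [OAI26]. Its equivalence with the form above is [DFHM26, Theorem 2.2]. We may take $\delta_0$ rational and below $1$. Put $\gamma=\delta_0/8$.

Given such an instance, define $F:[0,1]^n\to[0,1]^n$ as follows. Let $r_1(t)$ and $r_2(t)$ be $4t-1$ and $4t-2$, each truncated to $[0,1]$.

- For $\mathrm{NAND}(u,v;w)$, put $F_w(y)=1-r_2(\min(y_u,y_v))$.
- For $\mathrm{PURIFY}(u;v,w)$, put $F_v(y)=r_1(y_u)$ and $F_w(y)=r_2(y_u)$.

Each $F_v$ is $4$-Lipschitz in the maximum norm and reads at most two coordinates. Each coordinate is read by at most two of the $F_v$.

**Lemma 5.** *From any $y\in[0,1]^n$ with $\mathbb E_v|y_v-F_v(y)|\le\gamma$, one can compute an assignment satisfying a $1-\delta_0$ fraction of the gates.*

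*Proof.* Decode $y_v\le1/4$ as $0$, $y_v\ge3/4$ as $1$, and every other value as $\bot$.

Consider a gate all of whose outputs satisfy $|y_v-F_v(y)|\le1/4$. An output with $F_v(y)\in\{0,1\}$ decodes to that bit. Whenever the decoded inputs prescribe an output bit, $F$ takes exactly that value. Moreover, for every $t$ we have $r_1(t)=1$ or $r_2(t)=0$, so a PURIFY gate has a pure output. Hence the gate is satisfied.

At most $4\gamma n$ nodes have error above $1/4$, and there are at least $n/2$ gates. So at most an $8\gamma=\delta_0$ fraction of the gates fail. ∎

We also use the following standard fact.

**Expanders.** For every $\lambda>0$ there is an integer $D$ such that, for every $n$, one can construct in polynomial time a map $\nu:[n]\times[D]\to[n]$ with two properties. Each set $P(v)=\nu^{-1}(v)$ has exactly $D$ elements. Every $G:[n]\to[0,1]$ satisfies
$$\mathbb E_v\Big(\mathbb E_{(b,j)\in P(v)}G(b)-\mathbb E_bG(b)\Big)^2\le\lambda^2. \tag{1}$$

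To obtain $\nu$, take a $D$-regular multigraph on $[n]$ whose nontrivial normalized eigenvalues are at most $\lambda$ in absolute value, and let $\nu(b,j)$ be the $j$-th neighbour of $b$. A fixed power of a constant-degree expander with self-loops will do; see [Din07, §2].

We call $b\in[n]$ a *block*, and $\nu(b,1),\dots,\nu(b,D)$ its *variables*.

## 3. The game

### 3.1 Constants

Fix $m\ge2$ and a rational $\eta\in(0,1)$. Put
$$\theta=\frac{\eta^2}{2},\qquad q=\Big\lceil\frac3\gamma\Big\rceil,\qquad K=\Big\lceil\frac3{\theta\gamma}\Big\rceil,\qquad \lambda=\frac{\theta\gamma}{3}.$$
Here $K$ is the number of copies of the circuit. Take $D$ and $\nu$ as in (1), and put $S=\lceil KD/\eta\rceil$. One more constant, $N$, is fixed in Section 5. None of these constants depends on $n$.

A *label* is an element of
$$A=\{0,1/q,\dots,1\}^{[K]\times[D]}.$$
For a block, a label $a$ proposes the value $a_{c,j}$ for its $j$-th variable in copy $c$.

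For each *shift* $s\in\{0,\dots,S-1\}$, define the rounding
$$R_s(t)=\frac{\lfloor qt+s/S\rfloor}{q}.$$
For $t\in[0,1]$ we have $R_s(t)\in\{0,1/q,\dots,1\}$ and $|R_s(t)-t|<1/q$. We apply $R_s$ to vectors coordinatewise.

Let $H$ be the set of all functions $h:A\to[m]$.

### 3.2 Players and scores

There is a player $(b,s,h,r)$ for each block $b$, shift $s$, function $h\in H$ and replica index $r\in[N]$. Every player has action set $[m]$.

All quantities below are defined for every mixed profile $x$, and so in particular for pure profiles. The *score* of label $a$ at $(b,s)$ is
$$\alpha_{b,s}(a)=\mathbb E_{h,r}\big[x_{b,s,h,r}(h(a))\big]-\frac1m .$$
It measures how much more often than chance these players play the hash value $h(a)$.

**Lemma 6.** *For every profile, block and shift, $\sum_{a\in A}\alpha_{b,s}(a)^2\le1$.*

*Proof.* On functions $H\to\mathbb R^m$, use the inner product $\langle X,Y\rangle=\mathbb E_h[X(h)\cdot Y(h)]$. Let $X(h)=\mathbb E_r\,x_{b,s,h,r}$. Each $X(h)$ is a probability vector, so $\langle X,X\rangle\le1$.

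Let $\psi_a(h)=\mathbf e_{h(a)}-\frac1m\mathbf 1$, where $\mathbf e_k$ is the $k$-th unit vector. Then
$$\langle X,\psi_a\rangle=\alpha_{b,s}(a),\qquad \langle\psi_a,\psi_{a'}\rangle=\Pr_h[h(a)=h(a')]-\frac1m .$$
So the $\psi_a$ are pairwise orthogonal and have norm at most $1$. Bessel's inequality gives the claim. ∎

### 3.3 The calibrated copies

Give label $a$ in block $b$ the initial mass
$$p^0_b(a)=\mathbb E_s\,\alpha_{b,s}(a)^2 .$$
By Lemma 6, each block has total mass at most $1$. For $c=1,\dots,K$, define in order:
$$\mu^c_v=\mathbb E_{(b,j)\in P(v)}\sum_a p_b^{c-1}(a), \tag{2}$$
$$y^c_v=\frac{\mathbb E_{(b,j)\in P(v)}\sum_a p_b^{c-1}(a)\,a_{c,j}}{\max(\theta,\mu^c_v)},\qquad z^c=F(y^c), \tag{3}$$
$$p^c_b(a)=p^{c-1}_b(a)\Big(1-\mathbb E_j\big(|a_{c,j}-z^c_{\nu(b,j)}|-1/q\big)_+\Big). \tag{4}$$

When $\mu_v^c\ge\theta$, the number $y^c_v$ is the mean value that the surviving labels propose for $v$ in copy $c$. A label then loses mass to the extent that its copy $c$ disagrees with $F(y^c)$. By induction, $y^c,z^c\in[0,1]^n$ and $0\le p_b^c(a)\le p_b^{c-1}(a)$.

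### 3.4 Payoffs

The *target* of block $b$ is
$$Z_b(x)=\big(z^c_{\nu(b,j)}\big)_{c\in[K],\,j\in[D]}.$$
The *prescribed action* of player $i=(b,s,h,r)$ is
$$g_i(x)=h\big(R_s(Z_b(x))\big).$$
In a pure profile $\pi$, player $i$ gets payoff $1$ if $\pi_i=g_i(\pi)$, and payoff $0$ otherwise.

**Lemma 7.** *There are constants $C,\Lambda\ge1$, independent of $n$ and $N$, with the following properties.*

*(i) Each $Z_b$ is determined by a set $\Gamma_b$ of at most $C$ scores. The scores of any one block occur in at most $C$ of the sets $\Gamma_b$.*

*(ii) If every score in $\Gamma_b$ differs by at most $t$ between profiles $x$ and $x'$, then $\|Z_b(x)-Z_b(x')\|_\infty\le\Lambda t$.*

*Proof.* Join two blocks if one contains a variable $v$ and the other contains a variable read by $F_v$. This undirected graph has degree at most $4D^2$.

By (2)–(4) and induction on $c$, both $p_b^c$ and the values $z^c_{\nu(b,j)}$ depend only on scores of blocks within distance $c$ of $b$. Each block has $S|A|$ scores. This proves (i).

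Consequently, $Z_b$ is computed from $\Gamma_b$ by a formula whose size is independent of $n$ and $N$, and whose intermediate values are bounded. Its operations are sums, products, maxima, absolute values, the maps $F_v$, and divisions by numbers that are at least $\theta$. Each operation is Lipschitz on this range, with a constant independent of $n$ and $N$. This proves (ii). ∎

For constant $N$, the game therefore has $O(n)$ players and bounded degree. Its payoff tables have constant size and can be computed exactly in polynomial time.

## 4. Any advantage over chance yields a solution

Define the *agreement* of a profile by
$$\operatorname{agr}(x)=\mathbb E_i\,x_i(g_i(x)).$$

**Lemma 8.** *If $\operatorname{agr}(x)\ge1/m+\eta$, then some copy $c\in[K]$ satisfies $\mathbb E_v|y^c_v-F_v(y^c)|\le\gamma$.*

*Proof.* Let $M^c=\mathbb E_b\sum_a p_b^c(a)$ be the average mass after copy $c$.

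*Step 1: a constant mass survives all copies.* Let $a^*_{b,s}=R_s(Z_b(x))$. By the definition of the scores,
$$\mathbb E_{b,s}\,\alpha_{b,s}(a^*_{b,s})=\operatorname{agr}(x)-\frac1m\ge\eta .$$
Every coordinate of $a^*_{b,s}$ is within $1/q$ of the same coordinate of $Z_b(x)$. So this label loses no mass in (4), for any $c$. Hence
$$M^K\ \ge\ \mathbb E_{b,s}\,\alpha_{b,s}(a^*_{b,s})^2\ \ge\ \eta^2=2\theta ,$$
where the second inequality is Jensen's.

*Step 2: some copy removes little mass.* We have $1\ge M^0\ge\dots\ge M^K\ge0$. Fix $c$ with
$$M^{c-1}-M^c\le\frac1K .$$

*Step 3: almost every variable sees enough mass.* Apply (1) to $G(b)=\sum_a p_b^{c-1}(a)$. Its mean is $M^{c-1}\ge2\theta$, and its average over $P(v)$ is $\mu_v^c$. So the fraction of variables with $\mu^c_v<\theta$ is at most $\lambda^2/\theta^2\le\gamma/3$. Each of them has $|y_v^c-z_v^c|\le1$.

*Step 4: at the other variables, error removes mass.* Put
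$$L_v=\mathbb E_{(b,j)\in P(v)}\sum_a p_b^{c-1}(a)\big(|a_{c,j}-z_v^c|-1/q\big)_+ .$$
The sets $P(v)$ partition $[n]\times[D]$ into parts of equal size. So (4) gives
$$\mathbb E_vL_v=M^{c-1}-M^c\le\frac1K .$$
If $\mu_v^c\ge\theta$, then (2) and (3) give
$$\mu_v^c\,|y_v^c-z_v^c|=\Big|\mathbb E_{(b,j)\in P(v)}\sum_a p_b^{c-1}(a)\,(a_{c,j}-z_v^c)\Big|\le\frac{\mu_v^c}{q}+L_v .$$
Thus $|y_v^c-z_v^c|\le1/q+L_v/\theta$ for these variables.

Combining Steps 3 and 4,
$$\mathbb E_v|y_v^c-z_v^c|\le\frac\gamma3+\frac1q+\frac1{\theta K}\le\gamma .$$
Since $z^c=F(y^c)$, the lemma follows. ∎

## 5. Small regret gives an advantage over chance

Payoffs are computed from the realized pure profile, whereas $g_i(x)$ is computed from the mixed profile. We now show that, for most players, the two prescribed actions coincide with high probability. Put
$$\tau=\frac1{3qS},\qquad N=\Big\lceil\max\Big(\frac{2\Lambda}{\tau},\ \frac{C\Lambda^2}{\eta\tau^2}\Big)\Big\rceil .$$

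Fix a mixed profile $x$. Call player $(b,s,h,r)$ *stable* if $R_s(Z')=R_s(Z_b(x))$ for every $Z'\in[0,1]^{[K]\times[D]}$ with $\|Z'-Z_b(x)\|_\infty\le\tau$.

**Lemma 9.** *At least a $1-\eta$ fraction of the players are stable. For every stable player $i$ and every action $k$,*
$$\big|u_i(k,x_{-i})-\mathbf 1[k=g_i(x)]\big|\le\eta .$$

*Proof.* The function $R_s$ jumps only at points $t$ where $qSt$ is an integer congruent to $-s$ modulo $S$. An interval of length $2\tau<1/(qS)$ contains at most one multiple of $1/(qS)$. So each of the $KD$ coordinates of $Z_b(x)$ makes at most one shift unstable. In each block, the fraction of unstable players is therefore at most $KD/S\le\eta$.

Now let $i=(b,s,h,r)$ be stable, and draw a pure profile $\pi$ from $(k,x_{-i})$. Up to the constant $-1/m$, each score of $\pi$ is an average of $N|H|\ge N$ independent indicator variables. Its variance is at most $1/(4N)$. Only player $i$ has changed her strategy, so its mean is within $1/N\le\tau/(2\Lambda)$ of the same score of $x$.

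By Chebyshev's inequality, a given score of $\pi$ differs from that of $x$ by more than $\tau/\Lambda$ with probability at most $\Lambda^2/(N\tau^2)$. By a union bound, this happens for some score in $\Gamma_b$ with probability at most $C\Lambda^2/(N\tau^2)\le\eta$.

Otherwise, Lemma 7 gives $\|Z_b(\pi)-Z_b(x)\|_\infty\le\tau$. Stability then gives $g_i(\pi)=g_i(x)$, so the payoff of $i$ is $\mathbf 1[k=g_i(x)]$. ∎

**Proof of Theorem 1.** Finding an $\varepsilon$-NE of a bounded-degree graphical game is in PPAD [DGP09]. Every $\varepsilon$-NE has average regret at most $\varepsilon$. So both problems are in PPAD, and it suffices to prove that (b) is hard.

Build the game with $\eta=(1-1/m-\varepsilon)/4$, and let $x$ have average regret at most $\varepsilon$.

By Lemma 9, a stable player gets at least $1-\eta$ by playing $g_i(x)$. Her current payoff is at most $x_i(g_i(x))+\eta$. So
$$1-x_i(g_i(x))\le\operatorname{reg}_i(x)+2\eta .$$
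For an unstable player the left side is at most $1$. Averaging over all players gives
$$1-\operatorname{agr}(x)\le\varepsilon+3\eta ,$$
that is, $\operatorname{agr}(x)\ge1/m+\eta$.

The decoder computes $y^1,\dots,y^K$ from $x$. This takes polynomial time, because each coordinate is given by a constant-size formula in the entries of $x$. It then picks a copy with $\mathbb E_v|y_v^c-F_v(y^c)|\le\gamma$, which exists by Lemma 8. Lemma 5 turns this copy into a solution of the PPAD-hard problem of Theorem 4. ∎

**Proof of Corollary 2.** (a) Such a profile has average regret at most $1-\beta(1-\varepsilon)$. This is below $1-1/m$ once $m>1/(\beta(1-\varepsilon))$, and then Theorem 1(b) applies.

(b) In a pure profile $\pi$, the fraction of players with payoff $1$ is exactly $\operatorname{agr}(\pi)$. So Lemmas 8 and 5, with Theorem 4, give the second property.

For the first, take an exact Nash equilibrium. By Lemma 9, every stable player has payoff at least $1-\eta$ in it. The average payoff is thus at least $(1-\eta)^2\ge1-2\eta$, and some pure profile in its support does at least as well. ∎

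## 6. Two-action polymatrix games

This section proves Theorem 3. It is independent of the previous sections, and its notation is separate.

### 6.1 Constants

We may assume $\varepsilon<1$. The function $\rho(1-\rho)/(1+\rho)^2$ equals $(3\sqrt3-5)/2$ at $\rho=1/\sqrt3$. By continuity, we can fix a rational $\rho\in[1/2,1/\sqrt3)$ with
$$\varepsilon_0:=\frac{\rho(1-\rho)}{(1+\rho)^2}<\varepsilon .$$
Put $d=2\rho/(1+\rho)$ and $\sigma=(\varepsilon-\varepsilon_0)/2$. Then
$$d>\tfrac12,\qquad d(1-d)=2\varepsilon_0,\qquad \rho(1+d)\le1, \tag{5}$$
where the last inequality is equivalent to $3\rho^2\le1$.

### 6.2 Boxes

A *literal* $\ell$ is a player together with one of her actions, and $\bar\ell$ is the same player with her other action. Let $x_\ell$ be the probability of $\ell$, and $u_\ell(x)$ its expected payoff. Put
$$t_\ell(x)=\frac{1+u_\ell(x)-u_{\bar\ell}(x)}2\in[0,1].$$

In a polymatrix game, $t_\ell$ is affine, and $t_\ell+t_{\bar\ell}=1$. For each opponent, express $t_\ell$ through whichever of her two literals gives a nonnegative coefficient. This yields
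$$t_\ell(x)=c_\ell+\sum_ka_{\ell k}x_k,\qquad a_{\bar\ell\bar k}=a_{\ell k}\ge0,\qquad c_\ell+c_{\bar\ell}+\sum_ka_{\ell k}=1, \tag{6}$$
where $k$ ranges over literals and $c_\ell=\min t_\ell\ge0$.

Define $f:[0,1]\to[0,1-\varepsilon]$ by
$$f(t)=\begin{cases}1-\dfrac{\varepsilon}{2t-1}&\text{if }2t-1>\varepsilon,\\[4pt] 0&\text{otherwise.}\end{cases}$$
This function is nondecreasing. A player's regret is the larger of $(2t_\ell-1)(1-x_\ell)$ over her two literals. So $x$ is an $\varepsilon$-NE exactly when $x_\ell\ge f(t_\ell(x))$ for every $\ell$.

A *box* assigns an upper bound $U_\ell\in[0,1]$ to each literal, such that every *width*
$$w_\ell=U_\ell+U_{\bar\ell}-1$$
is nonnegative. Put $T_\ell(U)=c_\ell+\sum_ka_{\ell k}U_k\in[0,1]$.

A box is *safe* if $U_\ell\ge f(T_\ell(U))$ for every $\ell$. The all-ones box is safe. A safe box whose widths are all zero is a mixed profile, and it is an $\varepsilon$-NE.

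### 6.3 The algorithm

The procedure **Shrink** repeats the following step for as long as possible. Find a literal $\ell$ with
$$w_\ell>0\qquad\text{and}\qquad U_\ell-\min(\sigma,w_\ell)\ge f(T_\ell(U)),$$
and decrease $U_\ell$ by $\min(\sigma,w_\ell)$.

Since $f$ and the $T_\ell$ are nondecreasing, Shrink preserves safety. It takes at most $\lceil1/\sigma\rceil$ steps per player. When it stops,
$$w_\ell>0\quad\Longrightarrow\quad U_\ell<f(T_\ell(U))+\sigma . \tag{7}$$

The algorithm has three steps.

1. Run Shrink from the all-ones box.
2. Replace $U$ by $U'$, where $U'_\ell=\min(U_\ell,\ 1-\rho U_{\bar\ell})$ for all $\ell$ simultaneously.
3. Run Shrink again and output the result.

All box entries have a common denominator that depends only on $\rho$ and $\sigma$. So the running time is polynomial.

**Lemma 10.** *When Shrink stops, the largest width $W$ is either $0$ or strictly between $1-d$ and $d$.*

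*Proof.* Suppose $w_\ell=W>0$. By (7), applied to $\ell$ and $\bar\ell$,
$$1+W<f(T_\ell)+f(T_{\bar\ell})+2\sigma .$$
Since $f\le1-\varepsilon$ and $2\sigma\le\varepsilon$, both values of $f$ are positive. So $P=2T_\ell-1$ and $Q=2T_{\bar\ell}-1$ are positive.

By (6), $T_\ell+T_{\bar\ell}\le1+W$, that is, $P+Q\le2W$. Therefore
$$1+W<2-\varepsilon\Big(\frac1P+\frac1Q\Big)+2\sigma\le2-\frac{2\varepsilon}{W}+2\sigma .$$
Multiplying by $W\le1$ gives $W(1-W)>2\varepsilon-2\sigma\ge2\varepsilon_0=d(1-d)$. The claim follows. ∎

**Lemma 11.** *For every $t\in[0,1]$, we have $f(1-\rho t)+\rho f(t)\le1-\rho\sigma$.*

*Proof.* If either value of $f$ is zero, the left side is at most $1-\varepsilon\le1-\rho\sigma$.

Otherwise $1-2\rho t>0$ and $2t-1>0$. By Cauchy–Schwarz,
$$\frac1{1-2\rho t}+\frac{\rho^2}{2\rho t-\rho}\ \ge\ \frac{(1+\rho)^2}{1-\rho}=\frac{\rho}{\varepsilon_0}.$$
Hence
$$f(1-\rho t)+\rho f(t)=1+\rho-\varepsilon\Big(\frac1{1-2\rho t}+\frac{\rho}{2t-1}\Big)\le1-\rho\,\frac{\varepsilon-\varepsilon_0}{\varepsilon_0}\le1-\rho\sigma .$$
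∎

**Lemma 12.** *The vector $U'$ of step 2 is a safe box, and all its widths are at most $1-d$.*

*Proof.* Let $w_\ell$ denote the widths of $U$. By Lemma 10, $w_\ell\le d$.

*It is a box.* The sum $U'_\ell+U'_{\bar\ell}$ is the minimum of the four numbers
$$1+w_\ell,\qquad 1+(1-\rho)U_\ell,\qquad 1+(1-\rho)U_{\bar\ell},\qquad 2-\rho(1+w_\ell).$$
All four are at least $1$, the last by (5).

*Its widths are small.* The new width is at most $w_\ell$ and at most $1-\rho(1+w_\ell)$. So it is at most their weighted average
$$\frac{\rho w_\ell+1-\rho(1+w_\ell)}{1+\rho}=\frac{1-\rho}{1+\rho}=1-d .$$

*It is safe.* Since $U'\le U$, we have $f(T_\ell(U'))\le f(T_\ell(U))\le U_\ell$. It remains to show that $f(T_\ell(U'))\le1-\rho U_{\bar\ell}$.

If $w_\ell=0$, this follows from $U_\ell=1-U_{\bar\ell}\le1-\rho U_{\bar\ell}$.

If $w_\ell>0$, put $t=T_{\bar\ell}(U)$. By (6),
$$T_\ell(U')\le c_\ell+\sum_ka_{\ell k}(1-\rho U_{\bar k})=1-c_{\bar\ell}-\rho\sum_ka_{\bar\ell\bar k}U_{\bar k}\le1-\rho t .$$
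Lemma 11, followed by (7) for $\bar\ell$, now gives
$$f(T_\ell(U'))\le f(1-\rho t)\le1-\rho\big(f(t)+\sigma\big)\le1-\rho U_{\bar\ell}.$$
∎

**Proof of Theorem 3.** By Lemma 12, step 3 starts from a safe box whose widths are at most $1-d$. Shrink preserves safety and never increases a width. By Lemma 10, it must therefore stop with all widths equal to zero. The output is an $\varepsilon$-NE. ∎

The exact threshold for two-action polymatrix games remains open. The unresolved interval is now $[\,2\sqrt{73}-17,\ (3\sqrt3-5)/2\,]\approx[0.0880,\,0.0981]$.
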